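\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\fl}{fl}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
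\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\modL}{mod\text-\Lambda}

\title[Exceptional sequences of type $B_n/C_n$ and of tame type]{Exceptional sequences of type $B_n/C_n$ and those over tame hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa and Sen gave a bijection between signed exceptional sequences in the abelian tube of rank $n+1$ and those of type $B_n/C_n$. We extend it to the derived categories, where it applies to $m$-exceptional sequences for every $m$. We then pass from one tube to an entire tame hereditary algebra. For every $m$ and every length, we express the number of Auslander--Reiten orbits of $m$-exceptional sequences in terms of the type $B/C$ numbers of the tubes. The formula and its proof are the same in all Euclidean types. The proof uses the action of the pure braid group on semiorthogonal decompositions.
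\end{abstract}

\maketitle

\section*{Introduction}

This paper compares exceptional sequences of type $B_n/C_n$ with those in tubes and in the tame categories which contain the tubes.

Let $\cH$ be a hereditary abelian category. A sequence $(E_1,\cdots,E_k)$ of rigid indecomposable objects is \emph{exceptional} if $\Hom(E_j,E_i)=0=\Ext^1(E_j,E_i)$ for $i<j$. The term $E_j$ is \emph{relatively projective} if it is projective in the right perpendicular category of the later terms. Following Igusa \cite{Ig}, an \emph{$m$-exceptional sequence}, for $m\ge1$, is a sequence $(E_1[d_1],\cdots,E_k[d_k])$ of shifts of such objects with $0\le d_j\le m$, where $d_j=m$ is allowed only if $E_j$ is relatively projective. For $m=1$ these are the \emph{signed} exceptional sequences of \cite{IT}.

Let $\cW_{n+1}$ be the abelian tube of rank $n+1$. Igusa and Sen \cite[Theorem C]{IS} proved that its signed exceptional sequences of any length are in bijection with those of type $B_n/C_n$. Their proof uses the isomorphism of cluster complexes found by Buan, Marsh and Vatne \cite{BMV}. For $m,n\ge2$ there is no such isomorphism (Remark \ref{rem: not termwise}). Nevertheless, numerical coincidences persist. For example, $\cW_3$ has $90$ complete $3$-exceptional sequences and $C_2$ has $90$ complete $4$-exceptional sequences.

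The explanation lies in the bounded derived categories. In both of them the exceptional objects are arranged in infinitely many \emph{rays}, with $n$ objects on each ray. A \emph{code} assigns to each ray a finite, possibly empty, list of positive integers, so that the sum of all entries of all lists is at most $n$. Recall that $T$ is \emph{presilting} if $\Hom(T,T[i])=0$ for all $i>0$. A \emph{presilting $k$-tuple} is a sequence of $k$ nonisomorphic indecomposable objects whose sum is presilting.

\begin{customthm}{A}\label{thm A}
In the derived category of $\cW_{n+1}$, and in that of type $B_n/C_n$, there is an explicit bijection between basic presilting objects and codes. The summands on a ray correspond to the entries of its list.

Thus any bijection from a set $R$ of rays of the tube to a set $R'$ of rays of type $B_n/C_n$ induces, for every $k$, a bijection from presilting $k$-tuples on $R$ to presilting $k$-tuples on $R'$.
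\end{customthm}

In particular, the basic presilting objects on any $N$ rays of either category are counted, by number of summands, by the polynomial
\begin{equation}\label{eq: f}
 f_{n,N}(x)=\sum_{k}\binom nk\binom{N+k-1}{k}x^k.
\end{equation}
For $N=mn+1$ this is the face polynomial of the generalized cluster complex of type $B_n$ \cite{FR}. Our codes are modeled on the encoding of polygon dissections by Przytycki and Sikora \cite{PS} and its type $B$ version \cite{Tz}.

\begin{customthm}{B}\label{thm B}
Let $1\le k\le n$ and $m,m'\ge1$.

\emph{(a)} The $m$-exceptional sequences of length $k$ in $\cW_{n+1}$ are in explicit bijection with the presilting $k$-tuples on any $m(n+1)$ rays of type $B_n/C_n$. The $m'$-exceptional sequences of length $k$ and type $B_n/C_n$ are in explicit bijection with the presilting $k$-tuples on any $m'n+1$ rays of the tube.

\emph{(b)} These two sets of sequences are in bijection with each other if and only if
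\[
 m(n+1)=m'n+1,
\]
that is, $(m,m')=(1+tn,\,1+t(n+1))$ for an integer $t\ge0$. For $t=0$, with the rays matched in their natural order, the bijection is that of Igusa and Sen.
\end{customthm}

The codes also give the distribution of relative projectives in a tube for sequences of any length (Corollary \ref{cor: probability}). The complete case is \cite[Theorem F]{IS}.

Our main result goes from one tube to the whole category. Let $\Lambda$ be a connected tame hereditary algebra over any field, with $\mu$ simple modules and nonhomogeneous tubes of ranks $p_1,\cdots,p_s$. Let $\cH_\Lambda\subset D^b(\modL)$ be the additive closure of the preprojective modules, the regular modules and the objects $I[-1]$ with $I$ preinjective. This is a hereditary abelian category derived equivalent to $\modL$ \cite{Le}. Like a tube, it has no nonzero projectives and the Auslander--Reiten translation $\tau$ is an autoequivalence of it. So $\tau$ permutes its $m$-exceptional sequences. These are in bijection with the $m$-exceptional sequences of $\Lambda$-modules, and with ordered partial $m$-clusters (Remark \ref{rem: cluster category}).

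\begin{customthm}{C}\label{thm C}
Among the $m$-exceptional sequences of length $k$ in $\cH_\Lambda$, let $a_k$ be the number of $\tau$-periodic sequences and $b_k$ the number of infinite $\tau$-orbits.

\emph{(a)} The periodic sequences are in explicit bijection with the presilting $k$-tuples of type $C_{p_1-1}\times\cdots\times C_{p_s-1}$ which lie on $mp_i$ chosen rays in the $i$th factor. Thus
\[
 \sum_k a_k\frac{x^k}{k!}=\prod_{i=1}^s f_{p_i-1,\,mp_i}(x).
\]

\emph{(b)} The numbers $b_k$ are given by
\[
 \sum_k\Big(a_k+\frac{b_k}m\Big)\frac{x^k}{k!}
 =(1+x)^2\prod_{i=1}^s f_{p_i-1,\,mp_i+1}(x)
 +mx^2\prod_{i=1}^s\frac{f_{p_i,\,mp_i+1}(x)-f_{p_i,\,mp_i}(x)}{x}.
\]
\end{customthm}

The theorem of Igusa and Sen is the case $m=s=1$ of (a). Part (b) accounts for all sequences which leave the tubes. It is an equality of numbers, and we do not give a bijective proof of it. For example, type $\widetilde D_4$ has three tubes of rank $2$. For $m=1$ the infinite orbits of partial clusters are counted by
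\[
 (1+x)^2(1+3x)^3+x^2(2+3x)^3-(1+2x)^3=5x+42x^2+118x^3+135x^4+54x^5.
\]

One consequence is that $b_k$ depends only on $m$ and the ranks of the tubes. By the tables in \cite{DR}, a tame algebra which is not simply laced has at most two nonhomogeneous tubes. So it has the same numbers $a_k,b_k$, for all $k$ and $m$, as an acyclic orientation of a cycle. The Weyl group types $\widetilde C_n,\widetilde B_n,\widetilde F_4,\widetilde G_2$ match $\widetilde A_{n,1},\widetilde A_{n-1,2},\widetilde A_{3,2},\widetilde A_{2,1}$, respectively. This is a Euclidean counterpart of the match between $B_n/C_n$ and the oriented cycle.

The closest earlier results concern the extreme lengths. For $m=1$, Greenberg and Kaufman \cite{GK} gave closed formulas for $k=1$ and $k=\mu$. Otani, Shiraishi and Takahashi \cite{OST} counted complete unsigned sequences in the simply laced types. The top coefficient in Theorem \ref{thm C} is
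\[
 b_\mu=\mu!\,m(m+1)\prod_{i=1}^s\binom{mp_i+p_i-1}{p_i-1}.
\]
Its value at $m=1$ and its leading coefficient in $m$ agree with these two counts, after allowing for the ordering of clusters and for the different translation used in those papers. The point of Theorem \ref{thm C} is that it covers every length.

\section{Exceptional sequences and presilting objects}\label{sec: presilting}

This section sets up notation and reviews the bijection of \cite{IT}, \cite{Ig} between exceptional sequences and ordered clusters. We include a proof since we need the bijection for categories without projectives, in a form which commutes with $\tau$.

\subsection{Degrees and relative projectives}

Let $\cH$ be a tube, the module category of a finite dimensional hereditary algebra, or $\cH_\Lambda$. Then $\cD=D^b(\cH)$ has a Serre functor $\nu=\tau[1]$, so that $\Hom(X,Y)\cong D\Hom(Y,\nu X)$. Each indecomposable $X$ lies in $\cH[d]$ for a unique integer $d=\deg X$. A nonzero morphism between indecomposables raises degree by $0$ or $1$. Objects are taken up to isomorphism. An \emph{exceptional} object is a shift of a rigid indecomposable object of $\cH$. Its endomorphism ring is a division ring.

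Perpendicular categories are taken with respect to all shifts. The thick subcategory generated by an exceptional sequence is \emph{admissible}, meaning that its inclusion has both adjoints, and so are its perpendicular categories. An admissible subcategory $\cA$ has its own Serre functor $\nu_\cA=\tau_\cA[1]$ \cite{BK}. For exceptional $E\in\cA$ we write
\[
 \cA_E=\cA\cap E^\perp=\cA\cap{}^\perp(\nu_\cA E).
\]
We call $E$ \emph{projective in $\cA$} if it is a shift of a projective object of $\cA\cap\cH$.

\begin{lem}\label{lem: degree}
The number $\deg\nu_\cA E-\deg E$ is $0$ if $E$ is projective in $\cA$ and $1$ otherwise.
\end{lem}

\begin{proof}
Assume $\deg E=0$. Since $\Hom(E,\nu_\cA E)\ne0$, the number is $0$ or $1$. For $X\in\cA\cap\cH$ we have $\Ext^1(E,X)\cong D\Hom(X[1],\nu_\cA E)$. In the first case this always vanishes. In the second it is nonzero for $X=\tau_\cA E$.
\end{proof}

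Let $\Omega_m(\cA)$ be the set of exceptional $E\in\cA$ with $\deg E\ge0$ and $\deg\nu_\cA E\le m$. By the lemma, a sequence $(E_1,\cdots,E_k)$ of objects of $\cD$ is $m$-exceptional exactly when $E_j\in\Omega_m(\cB_j)$ for all $j$, where $\cB_j=(E_{j+1}\oplus\cdots\oplus E_k)^\perp$.

\subsection{Reduction}

Let $T\in\cA$ be exceptional and let $\pi:\cA\to\cA_T$ be left adjoint to the inclusion. It identifies $\cA_T$ with the Verdier quotient of $\cA$ by $T$. Silting reduction \cite[Theorems 3.6, 3.7]{IY} says that
\[
 (T_1,\cdots,T_{k-1},T)\mapsto(\pi T_1,\cdots,\pi T_{k-1})
\]
is a bijection from presilting $k$-tuples in $\cA$ ending in $T$ to presilting $(k-1)$-tuples in $\cA_T$. So the recursion $\theta(T_1,\cdots,T_k)=(\theta(\pi T_1,\cdots,\pi T_{k-1}),T_k)$ defines a bijection from presilting $k$-tuples in $\cD$ to exceptional sequences of length $k$ with arbitrary shifts. It commutes with $\tau$.

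\begin{lem}\label{lem: reduction}
Let $\theta(T_1,\cdots,T_k)=(E_1,\cdots,E_k)$ and $m_1\ge\cdots\ge m_k\ge1$. Then $T_j\in\Omega_{m_j}(\cD)$ for all $j$ if and only if $E_j\in\Omega_{m_j}(\cB_j)$ for all $j$. In particular, $\theta$ is a bijection from presilting $k$-tuples in $\Omega_m(\cD)$ to $m$-exceptional sequences of length $k$.
\end{lem}

\begin{proof}
Let $(X,T)$ be a presilting pair in $\cA$ with $T\in\Omega_m(\cA)$. By induction, and since $\Omega_m$ increases with $m$, it suffices to show that $X\in\Omega_m(\cA)$ if and only if $\pi X\in\Omega_m(\cA_T)$. The two descriptions of $\cA_T$ give triangles
\[
 T'\to X\to\pi X\to T'[1],\qquad T''[-1]\to Y\to\nu_\cA X\to T''
\]
where $Y\in\cA_T$ and $T',T''$ are sums of shifts of $T,\nu_\cA T$, respectively. Since $X\oplus T$ is presilting, only nonnegative shifts occur in $T'$ and only nonpositive shifts occur in $T''$. For $B\in\cA_T$ we have $\Hom(B,Y)\cong D\Hom(X,B)\cong D\Hom(\pi X,B)$. So $Y=\nu_{\cA_T}\pi X$.

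The objects with all summands of degree $\ge0$ are closed under extensions, as are those with all summands of degree $\le m$. Hence the first triangle shows that $\deg X\ge0$ if and only if $\deg\pi X\ge0$. The second shows that $\deg\nu_\cA X\le m$ if and only if $\deg Y\le m$.
\end{proof}

\begin{rem}\label{rem: cluster category}
Let $F=\tau^{-1}[m]$. Then $\Omega_m(\cD)$ consists of the first object of nonnegative degree in each $F$-orbit of exceptional objects. For $X,Y\in\Omega_m(\cD)$, Serre duality and comparison of degrees give $\Hom(X,Y[i])=0$ for $i>m$, and
\[
 \Hom_{\cD/F}(X,Y[i])\cong\Hom(X,Y[i])\oplus D\Hom(Y,X[m+1-i])\qquad(1\le i\le m).
\]
So presilting tuples in $\Omega_m(\cD)$ are the ordered partial $m$-clusters in the $m$-cluster category $\cD/F$. These depend only on $\cD$. This identifies the $m$-exceptional sequences for $\modL$ and $\cH_\Lambda$. It also identifies those for different orientations of $B_n$ or $C_n$.
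\end{rem}

\section{Arc diagrams and codes}\label{sec: arcs}

We describe the presilting objects of the tube and of type $B_n/C_n$ by periodic diagrams of arcs. The two models differ only in the period, and the codes do not see this difference.

\subsection{Arc diagrams}

Let $a,b$ be integers with $1\le b-a\le n$. In $\cW_{n+1}$, let $X_{ab}$ be the uniserial object with composition factors $S_{a+1},\cdots,S_b$ from socle to top, with indices modulo $n+1$. In type $B_n/C_n$ we take the orientation $1\leftarrow\cdots\leftarrow n$, with the valued edge last, and put $X_{ab}=\tau^{-a}P_{b-a}$. In both cases every exceptional object has the form $X_{ab}[e]$. All coincidences among these objects follow from
\[
 X_{a+n+1,b+n+1}=X_{ab}\ \text{ in the tube},\qquad X_{a+n,b+n}=X_{ab}[1]\ \text{ in type }B_n/C_n.
\]
A \emph{ray} is a set of the form $\{X_{a,a+1}[e],\cdots,X_{a,a+n}[e]\}$.

\begin{lem}\label{lem: hom}
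Let $Y$ be exceptional. Then $\Hom(X_{ab},Y)\ne0$ if and only if $Y$ can be written as $X_{cd}$ with $a\le c<b\le d$ or as $X_{cd}[1]$ with $c<a\le d<b$.
\end{lem}

\begin{proof}
In the tube, the first condition says that a nonzero quotient of $X_{ab}$ is a subobject of $Y$. The second follows from the first by Serre duality.

In type $B_n/C_n$ we apply $\tau^a$ and assume $X_{ab}=X_{0b}=P_b$. Then $Y$ must be a module with $b$ in its support. The modules are the $X_{cd}$ with $0\le c<n$. The support is $(c,d]$ if $d<n$ and $(d-n,n]$ if $d\ge n$; see the proof of \cite[Lemma 3.1]{IS}. So the condition is that $c<b\le d$ or $0\le d-n<b$. Since $X_{cd}=X_{c-n,d-n}[1]$, these are the two stated cases.
\end{proof}

Let $G=\ZZ\oplus\ZZ\epsilon$ be ordered lexicographically, so that $\epsilon$ is the least positive element and $j\epsilon<1$ for all integers $j$. We represent $X_{ab}[e]$ by the \emph{arc}
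\[
 A=[\,a-e\epsilon,\ b-e\epsilon+\epsilon\,]\subset G.
\]
Its \emph{length} is $\ell(A)=b-a$. The difference of its endpoints, $\ell(A)+\epsilon$, is its \emph{width}. Put
\[
 L=n+1\ \text{ for the tube},\qquad L=n+\epsilon\ \text{ for type }B_n/C_n.
\]
Two arcs represent the same object exactly when they differ by a multiple of $L$. The ray of an object is given by its left endpoint modulo $L$. Two arcs \emph{cross} if they can be written $[r,s]$, $[r',s']$ with $r<r'<s<s'$. See Figure \ref{fig: arcs}.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[xscale=1.3,yscale=.9]
\draw (-.7,0)--(7.7,0);
\foreach \x in {0,...,7} {\draw (\x,.06)--(\x,-.06) node[below]{\small$\x$};}
\foreach \s in {0,4} {
\begin{scope}[xshift=\s cm]
\draw[thick] (-.25,0) arc (180:0:1.625 and 1.3);
\draw[thick] (-.25,0) arc (180:0:.625 and .5);
\draw[thick] (1,0) arc (180:0:.625 and .5);
\end{scope}}
\end{tikzpicture}
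\caption{Two periods of the diagram of $X_{03}[1]\oplus X_{01}[1]\oplus X_{12}$ for $\cW_4$, with $\epsilon$ drawn as $\frac14$. The code has the list $(1,1)$ on the ray $-\epsilon$ and the list $(1)$ on the ray $1$.}
\label{fig: arcs}
\end{center}
\end{figure}

\begin{lem}\label{lem: crossing}
A sum of exceptional objects is presilting if and only if no two of the arcs representing its summands cross.
\end{lem}

\begin{proof}
By Lemma \ref{lem: hom}, $\Hom(X_{ab}[e],Y[i])\neq0$ for some $i>0$ if and only if $Y$ can be written as $X_{cd}[e']$ with
\[
 \text{(i) }\ a\le c<b\le d,\ e>e'\qquad\text{or}\qquad\text{(ii) }\ c<a\le d<b,\ e\ge e'.
\]
Let $[r,s]$, $[r',s']$ be the arcs of $X_{ab}[e]$, $X_{cd}[e']$. If $e>e'$, then $r<r'<s<s'$ means $a\le c<b\le d$, which is (i). If $e\le e'$, it means $a<c\le b<d$, which is (ii) with the two objects exchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm A}}

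We use only Lemma \ref{lem: crossing} and the inequalities $n<L\le n+1$. The zero object corresponds to the empty code. Let $T$ be a basic presilting object with $k\ge1$ summands. The \emph{weight} of an arc $A$ of $T$ is
\[
 \lambda(A)=\ell(A)-\sum\ell(B),
\]
where $B$ runs over the maximal arcs of $T$ properly contained in $A$. Thus $\ell(A)$ is the sum of the weights of all arcs of $T$ contained in $A$, including $A$.

Weights are positive. This is clear if there is at most one $B$. If there are $j\ge2$ of them, they do not overlap, so $\sum\ell(B)+j\epsilon\le\ell(A)+\epsilon$. Hence $\sum\ell(B)<\ell(A)$. Similarly, the widths of the maximal arcs in one period add up to at most $L\le n+1$. So their lengths add up to at most $n$. This sum is the total weight in one period. We therefore get a code by listing, on each ray, the weights of the summands on that ray in order of decreasing length.

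A code with $k$ entries is the same as a sequence $(r_i,\lambda_i)_{i\in\ZZ}$ in $G\times\ZZ_{>0}$, up to translation of the index, with
\[
 r_i\le r_{i+1},\qquad r_{i+k}=r_i+L,\qquad\lambda_{i+k}=\lambda_i,\qquad\lambda_1+\cdots+\lambda_k\le n.
\]
Choose integers $v_i$ with $v_{i+1}-v_i=\lambda_i$ and put $u_i=r_i-v_i$. Since $L>n$, we have $u_{i+k}>u_i$. So there is a least $j=j(i)>i$ with $u_j>u_i$, and $j(i)\le i+k$. We claim that the inverse map is given by the arcs
\begin{equation}\label{eq: decode}
 A_i=[r_i,s_i],\qquad s_i=u_i+v_{j(i)}+\epsilon.
\end{equation}

First start with a code. The arc $A_i$ has length $\lambda_i+\cdots+\lambda_{j(i)-1}$, which lies between $1$ and $n$, and $A_{i+k}=A_i+L$. If $h\ge j(i)$, then $r_h\ge r_{j(i)}\ge s_i$, because $u_{j(i)}\ge u_i+\epsilon$. If $i<h<j(i)$, then $u_h\le u_i<u_{j(i)}$. So $j(h)\le j(i)$ and $s_h\le s_i$, and $A_h$ is a shorter arc contained in $A_i$. Thus the arcs are distinct and noncrossing, and those contained in $A_i$ are $A_i,\cdots,A_{j(i)-1}$. By induction on length, $A_i$ has weight $\lambda_i$. So we recover the code.

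Now start with $T$. Number its arcs $[r_i,s_i]$ by increasing left endpoint, breaking ties by decreasing length. Let $J(i)$ be the first index with $r_{J(i)}\ge s_i$. The arcs contained in the $i$th arc are those numbered $i,\cdots,J(i)-1$. So $s_i=u_i+v_{J(i)}+\epsilon$, and $r_{J(i)}\ge s_i$ gives $u_{J(i)}>u_i$. For $i<h<J(i)$ we show $u_h\le u_i$ by descending induction on $h$. We have $s_h\le s_i$, so $J(h)\le J(i)$. If $J(h)=J(i)$, then $s_h\le s_i$ is the required inequality. Otherwise $u_h<u_{J(h)}\le u_i$. Hence $J(i)=j(i)$ and \eqref{eq: decode} recovers $T$.

This proves the theorem. Formula \eqref{eq: f} follows, since there are $\binom{N+k-1}k$ choices for the sizes of $N$ lists with $k$ entries in all, and $\binom nk$ choices for the entries.\qed

\begin{eg}
In the derived category of $\cW_3$, the object $X_{01}[1]\oplus X_{12}$ has the list $(1)$ on each of the rays $-\epsilon$ and $1$. Send these to the rays $0$ and $1$ of $C_2$. With $v_1=0$ we get $(u_1,u_2,u_3)=(0,0,\epsilon)$, so the image is $P_2\oplus\tau^{-1}P_1$. The object $X_{01}[1]$ by itself goes to $P_1$. So the bijection is not given term by term.
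\end{eg}

\subsection{Proof of Theorem \ref{thm B}}

For the tube, $\Omega_m(\cD)$ consists of the exceptional objects of degrees $0,\cdots,m-1$. These form $m(n+1)$ rays. For type $B_n/C_n$, the set $\Omega_{m'}(\cD)$ consists of the $X_{ab}$ with $0\le a\le m'n$. These form $m'n+1$ rays. So (a) follows from Lemma \ref{lem: reduction} and Theorem \ref{thm A}. Other orientations are covered by Remark \ref{rem: cluster category}.

If the two numbers of rays agree we get the bijection in (b). The condition is necessary because the number $\binom nkN(N+1)\cdots(N+k-1)$ of presilting $k$-tuples on $N$ rays is strictly increasing in $N$.

Finally, let $m=m'=1$ and match the rays with the same label $a\in\{0,\cdots,n\}$. The bijection in \cite[\S4.3]{IS} applies $\beta:X_{ab}\mapsto X_{ab}$ to each term of a presilting tuple. It passes between tuples and sequences by the unique bijection for which the class of $E_j$ is congruent to that of $T_j$ modulo the later terms. Our $\theta$ has this property. So it suffices to show that $\beta$ preserves weights.

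On arcs, $\beta$ keeps the length and moves the left endpoint $q(n+1)+a$ to $q(n+\epsilon)+a$. Take arcs $A,A'$ for the tube, with $A'$ starting at distance $d\ge0$ to the right of the start of $A$. Then $A'\subseteq A$ if and only if $d\le\ell(A)-\ell(A')$. If $d\le n$, the new distance is $d$ or $d-1+\epsilon$, and either is at most a given integer exactly when $d$ is. If $d>n$, the new distance also exceeds $n$. So $\beta$ preserves and reflects containment, and hence preserves weights.\qed

\begin{rem}\label{rem: not termwise}
For $m,n\ge2$, no family of bijections as in Theorem \ref{thm B}(b) commutes with deletion of the first term. In particular the two complexes of partial clusters are not isomorphic. Indeed, in type $B_n/C_n$ every $m'$-exceptional sequence of length $n-1$ has $m'+1$ completions on the left. In $\cW_{n+1}$ the perpendicular category of $(S_{n-1},\cdots,S_1)$ is a tube of rank $2$, so this sequence has $2m$ completions. The equations $2m=m'+1$ and $m(n+1)=m'n+1$ force $(m-1)(n-1)=0$.
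\end{rem}

\begin{cor}\label{cor: probability}
In a uniformly random exceptional sequence $(E_1,\cdots,E_k)$ in $\cW_{n+1}$, the term $E_j$ is relatively projective with probability $(k-j)/(n+1)$. These events are independent.
\end{cor}

\begin{proof}
Let $\chi_j$ be the indicator of the $j$th event and take $m_1\ge\cdots\ge m_k\ge1$. By Lemma \ref{lem: reduction}, the sum of $\prod(m_j+\chi_j)$ over all exceptional sequences counts presilting tuples with $0\le\deg T_j<m_j$. By Theorem \ref{thm A}, such a tuple is given by choosing $k$ weights and inserting the labels $k,k-1,\cdots,1$ into lists on the allowed rays. Label $j$ has $m_j(n+1)+k-j$ possible places. So
\[
 \sum_{E_\ast}\prod_{j=1}^k(m_j+\chi_j)=\binom nk\prod_{j=1}^k\big(m_j(n+1)+k-j\big).
\]
This holds on a Zariski dense set, so it is an identity of polynomials in the $m_j$. Comparing coefficients gives the probability of every intersection of the events.
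\end{proof}

\section{Decompositions and the braid group}\label{sec: braid}

From now on $\Lambda$ is connected tame hereditary, $\cH=\cH_\Lambda$, and degrees refer to $\cH$. The translation $\tau$ acts on semiorthogonal decompositions as the full twist in a braid group. We use this to count its infinite orbits.

\subsection{Exceptional subcategories}

We recall some facts from \cite{DR}. The Euler form $\langle-,-\rangle$ on $K_0(\cD)$ has positive semidefinite symmetrization, with radical spanned by one vector $\delta$. The linear form $\partial(x)=\langle x,\delta\rangle=-\langle\delta,x\rangle$ vanishes on regular modules. It is positive on the other indecomposables of $\cH$, which are called \emph{transjective}. These are exceptional and form $\mu$ infinite $\tau$-orbits. The regular modules are $\tau$-periodic and form mutually orthogonal tubes. Finitely many of them are exceptional, and
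\begin{equation}\label{eq: rank}
 \mu=2+\sum(p_i-1).
\end{equation}
We also apply the words regular and transjective to shifts of such objects.

An \emph{exceptional subcategory} $\cA$ of \emph{rank} $r\ge0$ is a thick subcategory of $\cD$ generated by an exceptional sequence of length $r$. A sequence $(\cU_0,\cdots,\cU_l)$ of exceptional subcategories is \emph{semiorthogonal} if $\Hom(\cU_j,\cU_i)=0$ for $i<j$. It is a \emph{decomposition} of $\cA$ if it also generates $\cA$. Its \emph{type} is the sequence of ranks $\br=(r_0,\cdots,r_l)$. We use the following standard results \cite{CB}, \cite{Ri}, \cite{HK}.
\begin{itemize}
\item $\cA\cap\modL$ is the module category of a hereditary algebra of rank $r$, and $\cA$ is its derived category. The group $K_0(\cA)$ embeds in $K_0(\cD)$ and has nondegenerate Euler form.
\item An exceptional object is determined up to shift by its class.
\item A semiorthogonal sequence in $\cA$ can be completed to a decomposition of $\cA$ in exactly one way by inserting one member at a prescribed position.
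\end{itemize}

If $\delta\notin K_0(\cA)\otimes\QQ$, we call $\cA$ \emph{Dynkin} and put $e(\cA)=0$. In this case $\cA$ has finitely many indecomposables up to shift. Otherwise we call $\cA$ \emph{tame}. Then it has exactly one Euclidean block, whose rank we denote by $e(\cA)$, and its other blocks are Dynkin. By nondegeneracy, $\partial$ does not vanish on a tame subcategory. So a tame subcategory contains a transjective object.

\begin{lem}\label{lem: tame member}
In a decomposition of a tame subcategory, a member is tame if and only if all the other members consist of regular objects.
\end{lem}

\begin{proof}
The Euler form is block triangular with nondegenerate diagonal blocks. So $\delta$ lies in $K_0(\cU_i)\otimes\QQ$ exactly when $\langle\delta,-\rangle$ vanishes on the earlier members and $\langle-,\delta\rangle$ vanishes on the later ones. This says that $\partial$ vanishes on all of them.
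\end{proof}

In particular, for tame $\cA$, the category $\cA_E$ is tame if and only if $E$ is regular. Also, the Dynkin blocks of $\cA$ consist of regular objects.

\begin{lem}\label{lem: translation}
Let $\cA$ be an exceptional subcategory.

\emph{(a)} If $\cA$ is tame, there are $a,b>0$ so that $\tau_\cA^aX$ and $\tau^bX$ agree up to shift for all exceptional $X\in\cA$. The transjective objects in $\cA$ form $e(\cA)$ orbits under $\tau_\cA$, up to shift.

\emph{(b)} $\cA\cap\cH$ has $\rk\cA-e(\cA)$ indecomposable projectives. They all lie in Dynkin blocks.
\end{lem}

\begin{proof}
(a) Let $\Phi$ be the isometry of $V=K_0(\cA)\otimes\QQ$ induced by $\tau_\cA$. Then $\langle x,y\rangle=-\langle y,\Phi x\rangle$, so $\Phi$ fixes $\delta$ and $\partial$. It preserves a lattice in the positive definite space $V/\QQ\delta$, so it has finite order $M$ there. Write $\Phi^Mx=x-\gamma(x)\delta$. As $\Phi^M$ is an isometry, $\gamma(x)\partial(y)=\gamma(y)\partial(x)$. So $\gamma=c\,\partial$ for some $c\in\QQ$.

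Take $x$ with $\partial(x)\neq0$ and put $g=x+\Phi x+\cdots+\Phi^{M-1}x$. Then $\partial(g)=M\partial(x)\ne0$. So $g\notin\QQ\delta$ and
\[
 0<2\langle g,g\rangle=\langle g,g-\Phi g\rangle=cM\partial(x)^2.
\]
Thus $\Phi^{jM}y=y-jc\,\partial(y)\delta$ with $c>0$. The same holds for $\cD$ in place of $\cA$. So suitable positive powers of $\tau_\cA$ and $\tau$ agree on $V$, and hence on exceptional objects up to shift. It follows that the transjective objects in $\cA$ are the objects which are transjective for its Euclidean block. They form $e(\cA)$ orbits.

(b) Let $X\in\cA\cap\cH$ be exceptional. By Lemma \ref{lem: degree}, $\tau_\cA X$ has degree $-1$ if $X$ is projective and degree $0$ otherwise. If $X$ is transjective, then $\partial(\tau_\cA X)=\partial(X)>0$ excludes degree $-1$. Any other $X$ in the Euclidean block satisfies $\tau_\cA^jX\cong X$ for some $j>0$. This also excludes degree $-1$, since $\tau_\cA$ never raises degree.

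A Dynkin block $\cB$ has finitely many indecomposables in $\cH$. For large $j$ they are all sent to modules by $\tau^{-j}$. So $\cB\cap\cH\simeq(\tau^{-j}\cB)\cap\modL$, which has $\rk\cB$ indecomposable projectives.
\end{proof}

\begin{lem}\label{lem: periodic}
Let $\cA$ be tame. A decomposition of $\cA$ is $\tau_\cA$-periodic if and only if it has a tame member, and this member is then unique. The decompositions of a given type form finitely many $\tau_\cA$-orbits.
\end{lem}

\begin{proof}
If one member is tame, the others consist of regular objects, so they are not tame. They determine the decomposition and there are finitely many choices for them. So the decomposition is periodic. If all members are Dynkin, one of them contains a transjective object. The orbit of this object is infinite up to shift, so that member is not periodic.

Every decomposition comes from grouping the terms of a complete exceptional sequence in $\cA$. Some term $X$ is transjective. Up to $\tau_\cA$ and shift there are finitely many choices for $X$. The other terms lie in the two perpendicular categories of $X$, which are Dynkin by Lemma \ref{lem: tame member}.
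\end{proof}

For tame $\cA$, let $o_\cA(\br)$ be the number of infinite $\tau_\cA$-orbits of decompositions of type $\br$.

\subsection{Counting orbits with pure braids}

Let a permutation $t$ of a set $Y$ have finitely many orbits, all infinite. Choose $h:Y\to\ZZ$ with $h(ty)=h(y)+1$. For a permutation $g$ commuting with $t$, define its \emph{flux} by
\[
 \fl(g)=\sum_{y\in Y/\langle t\rangle}\big(h(gy)-h(y)\big).
\]
This is a form of the classical transfer homomorphism. Since $g$ permutes the $t$-orbits, the flux does not depend on $h$ and $\fl(gg')=\fl(g)+\fl(g')$. Also, $\fl(t)$ is the number of $t$-orbits.

\begin{lem}\label{lem: flux}
Suppose that each $y\in Y$ satisfies $g^ay=t^by$ for some $a>0$ and $b\ge0$. Then $\fl(g)$ is the number of infinite $g$-orbits.
\end{lem}

\begin{proof}
We may assume that $g$ and $t$ together act transitively. Let $a$ be the number of $t$-orbits. Then $g^a=t^b$ for some $b$, and $Y\cong\ZZ^2/\ZZ(a,-b)$. The hypothesis gives $b\ge0$. With representatives $y,gy,\cdots,g^{a-1}y$, the sum defining $\fl(g)$ telescopes to $b$. If $b=0$, all $g$-orbits are finite. If $b>0$, there are $b$ of them, all infinite.
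\end{proof}

The braid group on $l+1$ strands acts on decompositions $(\cU_0,\cdots,\cU_l)$ of $\cA$ \cite{BK}. The generator $\sigma_i$ replaces $(\cU_{i-1},\cU_i)$ by $(\cU',\cU_{i-1})$, where the new member $\cU'$ is equivalent to $\cU_i$. By Serre duality, $\sigma_1\cdots\sigma_l$ produces $(\tau_\cA\cU_l,\cU_0,\cdots,\cU_{l-1})$. So the full twist $(\sigma_1\cdots\sigma_l)^{l+1}$ acts as $\tau_\cA$. In the same way, $\sigma_i^2$ acts on $(\cU_{i-1},\cU_i)$ as $\tau_\cB$, where $\cB$ is generated by these two members.

\begin{prop}\label{prop: pairs}
For tame $\cA$ we have
\[
 o_\cA(r_0,\cdots,r_l)=\sum_{i<j}\ \sum_{(\cB,\cdots)}o_\cB(r_i,r_j).
\]
The inner sum is over the decompositions of $\cA$ of type $(r_i+r_j,r_0,\cdots,\widehat{r_i},\cdots,\widehat{r_j},\cdots,r_l)$ whose first member $\cB$ is tame.
\end{prop}

\begin{proof}
Braids replace members by equivalent categories. So the inner sum is unchanged if the entries of its type, including the entry for $\cB$, are put in another order.

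Let $Y$ be the set of nonperiodic decompositions of type $\br$ and let $t=\tau_\cA$. The pure braid group acts on $Y$ and commutes with $t$. The full twist is a product of the standard pure braid generators $A_{ij}$, $i<j$, each occurring once. Therefore
\[
 o_\cA(\br)=\fl(t)=\sum_{i<j}\fl(A_{ij}).
\]
We have $A_{ij}=w^{-1}\sigma^2w$, where $w$ makes strands $i,j$ adjacent and $\sigma$ is the generator which exchanges them. The braid $w$ is a $t$-equivariant bijection from $Y$ to the corresponding set $Y'$ for the permuted type. So $\fl(A_{ij})$ is the flux of $\sigma^2$ on $Y'$.

For $y\in Y'$, let $\cB$ be generated by the two members on which $\sigma$ acts. If $\cB$ is Dynkin, the $\sigma^2$-orbit of $y$ is finite. If $\cB$ is tame, the remaining members consist of regular objects. Then Lemma \ref{lem: translation}(a), applied to $\cA$ and $\cB$, gives $\sigma^{2a}y=t^by$ for some $a,b>0$. By Lemma \ref{lem: flux}, the flux is the number of infinite $\sigma^2$-orbits. Such an orbit is given by a decomposition with a tame member $\cB$, together with an infinite $\tau_\cB$-orbit of decompositions of $\cB$ of type $(r_i,r_j)$.
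\end{proof}

Let $\be_i$ denote the $i$th unit vector.

\begin{cor}\label{cor: last strand}
Let $\cA$ be tame and let $\br=(r_0,\cdots,r_m)$ have sum $\rk\cA-1$. Then
\[
 o_\cA(\br,1)=\sum_Ro_{\cA_R}(\br)+\sum_{i=0}^m\ \sum_{\cU\text{ of type }\br+\be_i}e(\cU_i),
\]
where $R$ runs over the regular exceptional objects of $\cA\cap\cH$ and $\cU$ over decompositions of $\cA$.
\end{cor}

\begin{proof}
Apply the proposition to $(\br,1)$. In the terms with $i<j\le m$, the last member is generated by a regular object $R$ and the others decompose $\cA_R$. By the proposition for $\cA_R$, these terms add up to the first sum. In the terms with $j=m+1$ we have $o_\cB(r_i,1)=e(\cB)$ by Lemma \ref{lem: translation}(a). Moving $\cB$ to position $i$ gives the second sum.
\end{proof}

\section{Theorem \ref{thm C}}\label{sec: thm C}

We now compare $m$-exceptional sequences with decompositions into $m+1$ members. Corollary \ref{cor: last strand} will reduce the count to periodic decompositions, which can be enumerated one tube at a time.

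\subsection{Removing a projective object}

The next lemma is a one-step form of the relation between $m$-clusters and $m$-noncrossing partitions; compare \cite{BRT}.

\begin{lem}\label{lem: remove}
For an exceptional subcategory $\cA$ there is a bijection between
\begin{enumerate}
\item triples $(\cU,i,P)$, where $\cU=(\cU_0,\cdots,\cU_m)$ is a decomposition of $\cA$ and $P$ is an indecomposable projective of $\cU_i\cap\cH$, and
\item pairs $(E,\cV)$, where $E\in\Omega_m(\cA)$ and $\cV=(\cV_0,\cdots,\cV_m)$ is a decomposition of $\cA_E$.
\end{enumerate}
Here $\cV$ is obtained from $\cU$ by replacing $\cU_i$ with $\cU_i\cap P^\perp$. The bijection commutes with equivalences which preserve the degrees of exceptional objects. Moreover, $\cU$ has a tame member if and only if $\cV$ does.
\end{lem}

\begin{proof}
Fix a semiorthogonal sequence $\cV$ in $\cA$ of total rank $\rk\cA-1$. For $-1\le i\le m$ there is an exceptional object $E_i$, unique up to shift, whose insertion after the first $i+1$ members gives a decomposition of $\cA$. The pairs with this $\cV$ are given by the shifts of $E_m$ in $\Omega_m(\cA)$. Their number is
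\begin{equation}\label{eq: fiber}
 m+1-(\deg\nu_\cA E_m-\deg E_m).
\end{equation}
For $i\ge0$, let $\cC_i$ be generated by $\cV_i$ and $E_i$. The triples giving $\cV$ correspond to the indices $i$ for which $E_i$ is projective in $\cC_i$.

By Serre duality we can choose the shifts so that $E_{i-1}=\nu_{\cC_i}E_i$. We claim that then $E_{-1}=Z$, where $Z=\nu_\cA E_m$. A nonzero map $E_i\to E_{i-1}$ induces an isomorphism on $\Hom(E_i[j],-)$ for all $j$, since both sides vanish for $j\neq0$ and are one dimensional over $\End E_i$ for $j=0$. So its cone lies in $\cV_i$. As $Z$ is right perpendicular to every $\cV_i$, we get $\Hom(E_{-1},Z)\cong\Hom(E_m,Z)\ne0$. But $Z$ is a shift of the exceptional object $E_{-1}$. This proves the claim.

It follows that $\sum_{i=0}^m(\deg E_{i-1}-\deg E_i)=\deg\nu_\cA E_m-\deg E_m$. By Lemma \ref{lem: degree}, the number of triples giving $\cV$ is also \eqref{eq: fiber}. We match the triples, in increasing order of $i$, with the pairs, in increasing order of degree. This rule commutes with degree preserving equivalences.

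Finally, $\cV_i\subseteq\cU_i$. If $\cU_i$ is tame, then $P$ is regular by Lemma \ref{lem: translation}(b), so $\cV_i$ is tame.
\end{proof}

Give a decomposition of type $\br=(r_0,\cdots,r_m)$ the weight
\[
 \wt(\br)=(1+x)^{r_0}x^{r_1+\cdots+r_m},\qquad\text{so that}\qquad\frac d{dx}\wt(\br)=\sum_ir_i\wt(\br-\be_i).
\]
At $x=0$ the decomposition $(\cA,0,\cdots,0)$ has weight $1$ and all others have weight $0$. For tame $\cA$, let $I_\cA(x)=\sum_\br o_\cA(\br)\wt(\br)$. Let $\Pi_\cA(x)$ be the total weight of the periodic decompositions of $\cA$ into $m+1$ members.

\begin{prop}\label{prop: infinite}
$I_\cD(x)=\sum_kb_kx^k/k!$.
\end{prop}

\begin{proof}
Consider an $m$-exceptional sequence of length $k$ together with a decomposition $(\cU_0,\cdots,\cU_m)$ of its right perpendicular category. This amounts to a decomposition of $\cD$ with finitely many choices of shifts. Let $I_k(x)$ be the sum of the weights of $\cU$ over the infinite $\tau$-orbits of such data. By Lemma \ref{lem: periodic}, the sum is finite and every $\cU_i$ occurring in it is Dynkin. So $\cU_i\cap\cH$ has $r_i$ indecomposable projectives, and $I_k'$ counts infinite orbits of such data with a chosen pair $(i,P)$ and weight $\wt(\br-\be_i)$. The bijection of Lemma \ref{lem: remove} commutes with $\tau$. Hence $I_k'=I_{k+1}$. Since $I_0=I_\cD$ and $I_k(0)=b_k$, the result follows.
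\end{proof}

\begin{prop}\label{prop: difference}
$m\,\Pi_\cD(x)-I_\cD(x)=m\sum_ka_kx^k/k!$.
\end{prop}

\begin{proof}
Let $\cA$ be tame and put
\[
 \Gamma_\cA(x)=\sum_\br\wt(\br)\sum_{i=0}^m\ \sum_{\cU\text{ of type }\br+\be_i}e(\cU_i),
\]
where $\cU$ runs over decompositions of $\cA$. Only periodic ones contribute. We claim that
\begin{equation}\label{eq: two recursions}
 \Pi_\cA'=\Gamma_\cA+\sum_E\Pi_{\cA_E},\qquad I_\cA'=m\,\Gamma_\cA+\sum_EI_{\cA_E},
\end{equation}
where $E$ runs over the regular objects in $\Omega_m(\cA)$.

For the first equation, use Lemma \ref{lem: translation}(b) to write $r_i$ as $e(\cU_i)$ plus the number of indecomposable projectives of $\cU_i\cap\cH$. The first part contributes $\Gamma_\cA$ to $\Pi'_\cA$. By Lemma \ref{lem: remove}, the second part counts the pairs $(E,\cV)$ in which $\cV$ has a tame member. In such a pair $E$ is regular. So this part is $\sum_E\Pi_{\cA_E}$.

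For the second equation, let $t_\cA$ act as $\tau_\cA$ on the Euclidean block of $\cA$ and as the identity on the other blocks. It preserves the degrees of exceptional objects, by Lemmas \ref{lem: degree} and \ref{lem: translation}(b). For some $a>0$, the powers $t_\cA^a$ and $\tau_\cA^a$ agree on subcategories. So $o_\cA$ also counts infinite $t_\cA$-orbits. By Lemma \ref{lem: remove}, $I_\cA'$ is the weighted number of infinite $t_\cA$-orbits of pairs $(E,\cV)$.

The pairs with $0\le\deg E<m$ contribute
\[
 m\sum_\br o_\cA(\br,1)\wt(\br)=m\,\Gamma_\cA+m\sum_RI_{\cA_R}
\]
by Corollary \ref{cor: last strand}. If $\deg E=m$, then $E$ is projective in $\cA$. So it is regular and lies in a Dynkin block. Then $t_\cA$ fixes $E$ and restricts to $t_{\cA_E}$, and the pairs with this $E$ contribute $I_{\cA_E}$. Adding these contributions proves \eqref{eq: two recursions}.

The term $\Gamma_\cA$ cancels from $Q_\cA=m\,\Pi_\cA-I_\cA$, leaving
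\[
 Q_\cA'=\sum_EQ_{\cA_E},\qquad Q_\cA(0)=m.
\]
So the $k$th derivative of $Q_\cD$ at $0$ is $m$ times the number of $m$-exceptional sequences of length $k$ with regular terms. These are the periodic sequences.
\end{proof}

\subsection{Counting periodic decompositions}

The exceptional subcategories of a Dynkin category form the lattice of noncrossing partitions of the same type \cite{InT}, \cite{HK}. So the number of decompositions with given ranks depends only on the Dynkin type. For $A_{p-1}$ and ranks $r_0,\cdots,r_m$ with sum $p-1$, this number is $\frac1p\prod_j\binom p{r_j}$ by Edelman's formula \cite{Ed}.

\begin{lem}\label{lem: tube chains}
Let $k=r_1+\cdots+r_m$. The number of semiorthogonal sequences of exceptional subcategories of ranks $r_1,\cdots,r_m$ generated by objects in a given tube of rank $p$ is
\[
 \binom{p-1}k\prod_{j=1}^m\binom p{r_j}.
\]
\end{lem}

\begin{proof}
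By \cite[\S2 and Theorem B]{IS}, exceptional sequences of length $k$ in the tube are oriented chord diagrams on $p$ points, and forgetting orientations is a $(k+1)$-to-one map onto the exceptional sequences of length $k$ and type $A_{p-1}$. Modulo the radical, an object of the tube has the same root as its chord, up to sign. So corresponding sequences generate subcategories of the same Dynkin type.

Divide by the number of complete exceptional sequences of that type. We find that the tube has $k+1$ times as many exceptional subcategories of each Dynkin type of rank $k$ as $A_{p-1}$ has. The required number is therefore $\frac{k+1}p\binom p{p-1-k}\prod\binom p{r_j}$, which simplifies as stated.
\end{proof}

\begin{prop}\label{prop: periodic count}
$\Pi_\cD(x)$ is the right hand side of the formula in Theorem \ref{thm C}(b).
\end{prop}

\begin{proof}
By Lemmas \ref{lem: tame member} and \ref{lem: periodic}, a periodic decomposition is given by the position $i$ of its tame member and an arbitrary semiorthogonal sequence of $m$ exceptional subcategories of regular objects. This sequence is chosen independently in each tube.

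Put $x_0=1+x$ and $x_j=x$ for $j>0$. In a tube of rank $p$, let $r_j$, $j\ne i$, be the chosen ranks and define $r_i$ by $\sum r_j=p-1$. By \eqref{eq: rank}, the rank of the tame member is $2$ plus the sum of these $r_i$ over the tubes. By Lemma \ref{lem: tube chains}, position $i$ therefore contributes $x_i^2$ times the product over the tubes of
\[
 \sum_{\br}\binom{p-1}{r_i}\prod_{j\ne i}\binom p{r_j}\wt(\br)
 =[z^{p-1}]\ \frac{(1+xz+z)^p(1+xz)^{mp}}{1+x_iz}.
\]
Expand the power of $(1+xz)+z$ by the binomial theorem. For $i=0$ we obtain
\[
 \sum_k\binom{p-1}k\binom{mp+k}kx^k=f_{p-1,\,mp+1}(x).
\]
For each of the $m$ other positions we obtain
\[
 \sum_{k\ge0}\binom p{k+1}\binom{mp+k}kx^k=\frac{f_{p,\,mp+1}(x)-f_{p,\,mp}(x)}x.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm C}}

The bijection of Lemma \ref{lem: reduction} commutes with $\tau$. So periodic $m$-exceptional sequences correspond to presilting tuples of regular objects of degrees $0,\cdots,m-1$. Different tubes are orthogonal, and the $i$th tube contributes $mp_i$ rays. Applying Theorem \ref{thm A} to each tube proves (a).

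Propositions \ref{prop: infinite} and \ref{prop: difference} give
\[
 \sum_k\Big(a_k+\frac{b_k}m\Big)\frac{x^k}{k!}=\Pi_\cD(x).
\]
Together with Proposition \ref{prop: periodic count}, this proves (b).\qed

\end{document}
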